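\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dd}{\mathrm{d}}
\newcommand{\Area}{\operatorname{Area}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Log}{\operatorname{Log}}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theom}{Theorem}
\newtheorem{prop}[theo]{Proposition}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[theo]{Remark}
\newtheorem{expl}[theo]{Example}

\keywords{Real algebraic surfaces, K3 surfaces, abelian surfaces, Harnack curves, periods}

\begin{document}

\title[Curves without real points]{Curves without real points in linear systems on K3 and abelian surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

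\begin{abstract}
In this paper, we determine when an ample line bundle on a real K3 surface has a section with prescribed signs on the components of the real locus, hence when its linear system contains a curve without real points. The answer is a list of linear inequalities on the periods, valid for all but finitely many deformation classes of polarized surfaces. To obtain it, we turn the absence of such a section into a rank two bundle whose real sections have only real zeros, and then into a Harnack curve. We also solve the problem for abelian surfaces, where a single inequality remains.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

\subsection{Real curves without real points}

\subsubsection{The problem.} Let $X$ be a real projective surface with real locus $\RR X\neq\emptyset$, and let $L$ be a real ample line bundle. A real curve in $|L|$ has no real point when its equation does not vanish on $\RR X$. The equation then orients the real line bundle $\RR L$ over $\RR X$, and we call such an orientation a \textit{sign}. We consider the following two questions.
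\begin{itemize}[label=$\circ$]
\item Does $|L|$ contain a real curve without real points?
\item Which signs are realized by a real section of $L$?
\end{itemize}
For a surface in projective space, the first one asks whether $\RR X$ is compact in some affine chart. The second one, applied to the powers of $L$, asks for the least degree of a hypersurface that separates given components of $\RR X$.

By the Stone--Weierstrass theorem, a sign on $L$ is realized on every large enough odd power of $L$. For $L$ itself, the answer is not topological: it changes when the surface is deformed. The problem is to say for which surfaces it is positive. We solve it for abelian surfaces, and for K3 surfaces outside finitely many deformation classes.

\subsubsection{Previous results.} The set of hyperplanes that miss a real variety is known as its avoidance locus. For plane sextics, which are the branch curves of K3 surfaces of degree two, it is studied by N.~Kaihnsa, M.~Kummer, D.~Plaumann, M.~Sayyary Namin and B.~Sturmfels in \cite{KKPSS}. The model for an answer in terms of periods is A.~Comessatti's criterion \cite{Com}: a determinant formed from the period matrix detects whether a real curve of genus two has real points. This is our first question for a principally polarized abelian surface. P.~Giavedoni \cite{Gia} gave a criterion for curves of any genus using the sign of a theta constant. L.~Baldi, M.~Kummer and D.~Plaumann \cite{BKP} related the periods of a curve to the opposite problem, that of finding divisors with only real points. We do not know of an earlier period criterion for K3 surfaces, or for the other polarizations of abelian surfaces.

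\subsection{A period criterion for K3 surfaces}

Let $X$ be a K3 surface with real structure $c$. A real holomorphic $2$-form $\Omega$ restricts to an area form on $\RR X$, which orients its components $K_1,\dots,K_b$. Write $L^2=2g-2$. We assume that
\begin{equation}\label{hypothesis}
g\geqslant 4b-1,\qquad\text{or}\qquad g>b\text{ and }\RR X\text{ is not a union of spheres.}\tag{$*$}
\end{equation}
As $b\leqslant 10$, this is automatic when $g\geqslant 39$. It also holds whenever $\RR X$ is connected and $g\geqslant 3$. The finitely many deformation classes where \eqref{hypothesis} fails are not treated here.

An \textit{obstruction} is a class $e\in H_2(X,\ZZ)$ such that
$$e^2=-2,\qquad e-c_*e=L,\qquad e\cdot K_j\geqslant 0,\qquad e\cdot\RR X=g+1,\qquad \int_e\Omega\leqslant 0,$$
with one more inequality if all the components with $e\cdot K_j>0$ are spheres. These components form the \textit{support} of $e$. Such a class also determines a sign $\pm o_e$. See Section \ref{section signs} and Definition \ref{definition obstruction} for details.

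\begin{theom}[\ref{theorem K3}]
Assume \eqref{hypothesis}. A sign $o$ is realized by a real section of $L$ if and only if there is no obstruction $e$ such that $o=\pm o_e$ on the support of $e$.
\end{theom}

The bundle $L$ need not be primitive, and there is no assumption on the Picard group. The criterion involves only the real part of the period of $X$, and it can be very explicit. For instance, let $X$ be a quartic surface whose real locus consists of a surface $K$ of genus $10$ and a sphere $S$. We show in Example \ref{example quartic} that there is a form of degree $2n$, positive on $K$ and negative on $S$, if and only if
$$\Area(K)>\left(3+\frac{3}{n^2}\right)\Area(S).$$

\subsection{The case of abelian surfaces}

A real abelian surface can be written $A=(\CC^*)^2/\Gamma$ with $\Gamma\subset(\RR^*)^2$. We measure areas with $\frac{\dd z_1}{z_1}\wedge\frac{\dd z_2}{z_2}$. A sign gives a number $\pm1$ for each of the four quadrants of $(\RR^*)^2$. It is \textit{even} or \textit{odd} according to whether the product of these numbers is $1$ or $-1$.

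\begin{theom}[\ref{theorem abelian}]
Let $L$ be a real ample line bundle on $A$ with $L^2=2d$. An even sign is always realized. An odd sign is realized if and only if $\Area(\RR A)<4\pi^2d$.
\end{theom}

\subsection{Vector bundles and Harnack curves}

\subsubsection{From positivity to bundles.} If a sign is not realized, then by convexity finitely many real points satisfy a linear relation with positive coefficients. We apply the Serre construction to these points, as in the method of I.~Reider \cite{Rei}, and we study the endomorphisms of the resulting bundle as R.~Lazarsfeld does in \cite{Laz}. The main observation is that the positivity of the coefficients makes the real Euler number of the bundle equal to its second Chern number. Thus, every real section has only real zeros.

\subsubsection{From bundles to periods.} The determinant of two such sections defines a curve that deforms to a \textit{Harnack curve}, in general. Harnack curves were studied in toric surfaces by G.~Mikhalkin \cite{Mik}, and parametrized by areas by R.~Kenyon and A.~Okounkov \cite{KO}. I.~Itenberg and G.~Mikhalkin \cite{IM} introduced them in K3 surfaces and used them to compare the areas of the real components. We use a variant of their notion, and we take from these works the idea of relating the areas of ovals to periods. Here, the total area of the ovals is minus the period of an obstruction.

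\subsection{Plan of the paper}

The second section collects what we need about periods, signs, Harnack curves and $\theta$-functions. The third section states the two theorems, and the fourth one proves them. The last section makes the criteria explicit in a few cases.

\section{Real surfaces and linear systems}

\subsection{Periods of real K3 surfaces}

We refer to \cite{Nik,DIK} for real K3 surfaces. Let $(X,c)$ be such a surface, with $\RR X\neq\emptyset$, and let $\Omega$ be a nonzero holomorphic $2$-form with $c^*\Omega=\overline\Omega$. We identify $\Lambda=H_2(X,\ZZ)$ with $H^2(X,\ZZ)$, and denote by $\Lambda_\pm$ the eigenlattices of $c_*$. The lattice $\Lambda_+$ has exactly one positive square. We have
$$x=[\operatorname{Re}\Omega]\in\Lambda_+\otimes\RR,\qquad y=[\operatorname{Im}\Omega]\in\Lambda_-\otimes\RR.$$
The components of $\RR X$ belong to $\Lambda_+$. They satisfy $K_j^2=-\chi(K_j)$ and $K_j\cdot x=\Area(K_j)$.

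Let $L$ be a real ample line bundle with $L^2=2g-2$. Its class lies in $\Lambda_-$, and the space $H$ of its real sections has dimension $g+1$. As $H^1(X,L)=0$, sections extend to the small deformations of $(X,c,L)$.

Remove from $\{v\in\Lambda_+\otimes\RR:v^2>0\}$ the hyperplanes $\delta^\perp$, for $\delta\in\Lambda_+$ with $\delta^2=-2$. Since $L$ is ample, $x$ lies on none of them. Let $P$ be the connected component that contains $x$. It is an open convex cone. We say that $X$ is \textit{generic} if $\Lambda_-\cap L^\perp\cap y^\perp=0$. By the local Torelli theorem, any $X$ is a limit of generic surfaces with the same class $x$.

\begin{prop}\label{proposition family}
Assume that $X$ is generic.
\begin{enumerate}[label=(\alph*)]
\item There is a real analytic family of real K3 surfaces $(X_v,\Omega_v)$, $v\in P$, with $X_x=X$, $[\operatorname{Re}\Omega_v]=v$ and $[\operatorname{Im}\Omega_v]\in\RR_{>0}\,y$. On each of them, $L$ is ample and the general curve of $|L|$ is smooth.
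\item Let $v\in P$. If the component $K$ is not a sphere, then $v+tK\in P$ for $t\geqslant0$. If $S_1,\dots,S_r$ are distinct spherical components, then $v+\frac t2\sum_j(v\cdot S_j)S_j\in P$ for $0\leqslant t<1$.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\delta$ be a class of square $-2$ orthogonal to $L$ and $y$. By genericity, $\delta-c_*\delta=0$, so that $\delta$ is not orthogonal to any $v\in P$. The family is thus given by the Torelli theorem and the surjectivity of the period map. If $|L|$ had a base point, its fixed part would be a $(-2)$-curve by \cite{SD}. This curve would be real, hence numerically proportional to $L$, which is absurd.

For (b) we use Donaldson's trick, as in \cite{DIK,IM}. A hyperk\"ahler rotation of $X_v$ makes $c$ holomorphic. For the new complex structure, $v$ is a K\"ahler class, the classes of $\Lambda_+$ are algebraic, and the $K_j$ are disjoint smooth complex curves. The classes in (b) have positive square, and positive degree on every curve. A class $\delta\in\Lambda_+$ with $\delta^2=-2$ and $\delta\cdot v>0$ is effective. Hence, the two paths cross no hyperplane $\delta^\perp$.
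\end{proof}

\subsection{The sign of a class}\label{section signs}

Let $e\in\Lambda$ satisfy $e-c_*e=L$, and let $M$ be a topological complex line bundle with $c_1(M)=e$. The bundle $M\otimes c^*\overline M$ has Chern class $L$ and a natural antilinear involution. Its real part over $\RR X$ is oriented by the vectors $m\otimes\overline m$.

There is an isomorphism between this bundle and $L$ that respects the involutions. Indeed, $X$ is simply connected, so two antilinear involutions differ by a function $\exp(h)$ with $h+\overline{h\circ c}=0$, and they are conjugate by $\exp(h/2)$. Two such isomorphisms differ by a function $\pm\exp(h)$ with $h$ real on $\RR X$. We thus get an orientation $o_e$ of $\RR L$, well-defined up to a global sign and constant under deformation.

\subsection{Harnack curves}

Let $C\in|L|$ be a smooth real curve. We call \textit{ovals} all the components of $\RR C$. Assume that $\RR C$ divides $C$ into two halves $C^\pm$, and that $D\subset\RR X$ is a compact surface with $\partial D=\partial C^+$ as oriented curves. The \textit{class} of $(C,D)$ is $e=[C^+]-[D]\in\Lambda$. The following computation goes back to V.~Arnold \cite{Arn}.

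\begin{prop}\label{proposition Arnold}
We have $e-c_*e=L$, and
$$e^2=g-1-\chi(D),\qquad e\cdot K_j=\chi(D\cap K_j),\qquad e\cdot x=-\Area(D).$$
\end{prop}

\begin{proof}
The first and last equalities hold because $c_*[C^+]=-[C^-]$ and $\Omega|_C=0$. Let $\xi$ be a generic vector field on $D$ pointing outwards along the boundary. We push $D$ in the direction $i\xi$, and extend this to a generic normal field on $C^+$. Multiplication by $i$ is an orientation-reversing isomorphism from the tangent bundle of $\RR X$ to its normal bundle. Thus, the zeros of $\xi$ contribute $-\chi(D)$ to $e^2$, and $\chi(D\cap K_j)$ to $e\cdot K_j$. By symmetry, the zeros on $C^+$ contribute $\frac12C^2$ to $e^2$.
\end{proof}

\begin{defi}
We say that $(C,D)$ is a \textit{Harnack curve} if $D$ is a union of $g+1$ disjoint disks.
\end{defi}

In that case $e^2=-2$, and $e\cdot K_j$ is the number of disks in $K_j$.

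\begin{prop}\label{proposition Harnack}
Let $(C,D)$ be a Harnack curve of class $e$. Then $C$ has a real equation $s$ that is positive for $o_e$ on $\RR X\setminus D$. No real section of $L$ is positive for $o_e$ on $\RR C$.
\end{prop}

\begin{proof}
Remove from $X$ thin invariant balls around the disks. The remainder is simply connected. On it, we can take $M=\O(C^+)$, with its canonical section $f$. Then $s=f\bar f$ under the identification $M\otimes c^*\overline M=\O(C)$. By the uniqueness in Section \ref{section signs}, this proves the first assertion.

If $t\in H$ were positive on $\RR C$, the holomorphic $1$-form $\operatorname{Res}_C(t\Omega/s)$ would have constant sign along $\partial D=\partial C^+$. This contradicts Stokes' formula.
\end{proof}

\subsection{Real $\theta$-functions}\label{section theta}

Let $A$ be a real abelian surface. Choose real coordinates on its Lie algebra in which the anti-invariant periods are $2i\pi\ZZ^2$. The exponential map gives
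$$A=(\CC^*)^2/\Gamma,\qquad \Gamma\subset(\RR^*)^2,\qquad \RR A=(\RR^*)^2/\Gamma.$$
With $\Log z=(\log|z_1|,\log|z_2|)$, the group $\Log\Gamma$ is a lattice in $\RR^2$ of covolume $\frac14\Area(\RR A)$.

The Chern class of a real line bundle vanishes on the anti-invariant periods. Thus, the sections of a real ample bundle $L$ with $L^2=2d$ are the holomorphic functions on $(\CC^*)^2$ that satisfy
$$f(\gamma z)=\alpha_\gamma z^{k(\gamma)}f(z)\qquad(\gamma\in\Gamma).$$
Here $\alpha_\gamma\in\RR^*$, the map $k:\Gamma\to\ZZ^2$ is an inclusion of index $d$, and $\Log\gamma=Qk(\gamma)$ for a positive definite symmetric matrix $Q$. In particular,
$$\det Q=\frac{\Area(\RR A)}{4d}.$$
A sign is a function $\varepsilon:(\RR^*)^2\to\{\pm1\}$, constant on each quadrant, such that $\varepsilon(\gamma z)\varepsilon(z)$ is the sign of $\alpha_\gamma z^{k(\gamma)}$. Changing the trivialization multiplies $\varepsilon$ by the sign of $\pm z^m$. Hence, the product of its four values is well-defined. We say that the sign is \textit{even} if this product is $1$, and \textit{odd} otherwise.

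\section{Statement of the results}

\subsection{K3 surfaces}

If $e-c_*e=L$, then $e\cdot y=0$, so that $\int_e\Omega=e\cdot x$ is real.

\begin{defi}\label{definition obstruction}
For $e\in\Lambda$, set $n_j=e\cdot K_j$, and let $\Supp(e)$ be the union of the $K_j$ with $n_j\neq0$. The class $e$ is an \textit{obstruction} if:
\begin{enumerate}[label=(\roman*)]
\item $e^2=-2$ and $e-c_*e=L$,
\item $n_j\geqslant0$ for every $j$, and $\sum_jn_j=g+1$,
\item $\int_e\Omega\leqslant0$,
\item if $\Supp(e)$ is a union of spheres, then $\int_e\Omega+\frac12\sum_jn_j\Area(K_j)>0$.
\end{enumerate}
\end{defi}

The sign may be prescribed on some of the components only.

\begin{theo}\label{theorem K3}
Let $L$ be a real ample line bundle on a real K3 surface $X$, satisfying \eqref{hypothesis}. Let $X_0$ be a nonempty union of components of $\RR X$, and let $o$ be an orientation of $\RR L$ over $X_0$. Exactly one of the following holds:
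\begin{itemize}[label=$\circ$]
\item some real section of $L$ is positive on $X_0$,
\item there is an obstruction $e$ with $\Supp(e)\subset X_0$ and $o=\pm o_e$ on $\Supp(e)$.
\end{itemize}
\end{theo}

\begin{rem}
The linear system contains a real curve without real points if and only if the first case occurs for $X_0=\RR X$ and some sign $o$. The answer does not change under deformations of $(X,c,L)$ that preserve the class of $\operatorname{Re}\Omega$.
\end{rem}

\subsection{Abelian surfaces}

\begin{theo}\label{theorem abelian}
Let $L$ be a real ample line bundle with $L^2=2d$ on a real abelian surface $A$, and let $\varepsilon$ be a sign. Some real section of $L$ is positive on $\RR A$ if and only if $\varepsilon$ is even or $\Area(\RR A)<4\pi^2d$.
\end{theo}

\section{Proof of the results}

Until Section \ref{section proof abelian}, we keep the assumptions of Theorem \ref{theorem K3}. Notice that by \eqref{hypothesis}, $\RR X$ has at most $g-2$ spherical components. We fix a positive trivialization of $\RR L$ over $X_0$, so that real sections become functions on $X_0$.

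We use the following consequence of the Eisenbud--Levine formula \cite{EL}.
\begin{quote}
(EL) If a real holomorphic germ $\CC^2\to\CC^2$ has an isolated zero of multiplicity $\mu$, the index of its restriction $\RR^2\to\RR^2$ is at most $\mu$ in absolute value, with equality only if $\mu=1$.
\end{quote}
Indeed, the index is the signature of a nondegenerate form on the local algebra, and the socle is isotropic when $\mu>1$.

\subsection{Bundles with only real zeros}

\begin{defi}
A \textit{circuit} is a minimal nonempty finite set $Z\subset X_0$ that carries a relation
$$\sum_{z\in Z}\lambda_z\,t(z)=0\quad\text{for all }t\in H,\qquad\text{with every }\lambda_z>0.$$
\end{defi}

Up to a scalar, this is the only linear relation between the values of sections on $Z$: by subtracting a multiple of another one, we would get a positive relation with smaller support.

\begin{prop}\label{proposition bundle}
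Let $Z$ be a circuit with $N$ points. There is a real vector bundle $V$ with an exact sequence
$$0\to\O\xrightarrow{\ \sigma_1\ }V\xrightarrow{\ \sigma_1\wedge\ }L\otimes I_Z\to0.$$
It satisfies $H^1(V)=0$ and $h^0(V)=g+3-N$. Every nonzero real section of $V$ has exactly $N$ zeros in $X$. They are simple, they lie in $X_0$, and their index depends neither on the zero nor on the section.
\end{prop}

\begin{proof}
The space $\operatorname{Ext}^1(L\otimes I_Z,\O)=H^1(L\otimes I_Z)^*$ is the line spanned by $(\lambda_z)$. As no $\lambda_z$ vanishes, the corresponding extension is locally free \cite{GH}. The map $H^1(L\otimes I_Z)\to H^2(\O)$ is bijective, which gives the cohomology of $V$.

Let $J_z=\det(\dd\sigma_1)(z)/\Omega(z)$ be the Jacobian of $\sigma_1$ at $z$. The residue theorem \cite{GH} states that $\sum_{z\in Z}t(z)/J_z=0$ for all $t\in H$. Thus, the $1/J_z$ are proportional to the $\lambda_z$, and they all have the same sign. The Euler number of $\RR V$ over $X_0$, oriented by $o$, is therefore $\pm N$.

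Let $\sigma$ be a nonzero real section, and let $B$ be its divisor of zeros. As a section of $V(-B)$, it has isolated zeros, of total multiplicity
$$c_2(V(-B))=N-B\cdot(L-B).$$
Twisting by a real line bundle does not change the Euler number, as one sees on a double cover. By (EL), we get $B\cdot(L-B)\leqslant0$. If $B\neq0$, the map $\O(B)\to L\otimes I_Z$ is nonzero, so that $L-B$ is effective and nonzero. This contradicts the numerical connectedness of ample divisors. Hence $B=0$, and we conclude by the equality case of (EL).
\end{proof}

\begin{prop}\label{proposition size}
If $N\leqslant g+1$, then the algebra of real endomorphisms of $V$ is $\RR$ or $\CC$, and $N=g+1$.
\end{prop}

\begin{proof}
Since $h^0(V)\geqslant2$, real sections generate $V$ generically. Assume that a real endomorphism has rank one. Its kernel is a line bundle $M$, and its image gives a nonzero map $L\otimes M^{-1}\to V$. The bundle $L\otimes M^{-1}$ has a nonzero real section. If this bundle is not trivial, we get a real section of $V$ vanishing on a divisor. If it is trivial, then $M=L$ and we get one as well. This is impossible, so nonzero real endomorphisms are invertible. They act on the fiber at a real point, and hence form a division subalgebra of the real $2\times2$ matrices.

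Assume now that $N\leqslant g$, and choose a $3$-dimensional space $W$ of real sections. By Proposition \ref{proposition bundle},
$$Y=\{(p,[\sigma])\in\RR X\times\mathbb{P}(W):\sigma(p)=0\}$$
is a covering of $\RR P^2$ of degree $N$. The projection $Y\to\RR X$ is surjective with connected fibers. It is thus bijective on components and surjective on fundamental groups. It follows that $\RR X$ is a union of spheres, and that $N\leqslant2b$. By Riemann--Roch and Serre duality,
$$2g+6-4N=\chi(\End V)\leqslant2h^0(\End V).$$
If $V$ is simple, we get $g\leqslant2N-2\leqslant4b-2$.

Otherwise, $g\leqslant2N-1$ and $V=M\oplus c^*\overline M$ with $h^0(M)\geqslant2$. Each section $f$ of $M$ gives the real section $(f,\bar f)$ of $V$. Repeating the argument with a complex pencil of sections of $M$, we get a covering of $\CC P^1$ of degree $N$ with $b$ components. Hence $N=b$ and $g\leqslant2b-1$. Both cases contradict \eqref{hypothesis}.
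\end{proof}

\subsection{Curves through a circuit}

We say that $s\in H\setminus\{0\}$ is \textit{critical} if it vanishes on a circuit. Equivalently, $0$ belongs to the convex hull in $H^*$ of the evaluations at the zeros of $s$ in $X_0$. This is a closed condition on the pair $(X,s)$. We say that $s$ is \textit{regular} if the curve $C=\{s=0\}$ has no real singular point.

A \textit{solitary node} is a real singular point with definite Hessian. For a nearby regular section, it either disappears or \textit{opens} into a small oval, according to the sign of the critical value.

\begin{prop}\label{proposition critical}
Let $s\in H\setminus\{0\}$ vanish on a circuit $Z$. Then $Z$ has $g+1$ points, and the following hold.
\begin{enumerate}[label=(\alph*)]
\item We have $\RR C\subset X_0$. Every real singular point of $C$ is a solitary node and belongs to $Z$.
\item If $C$ is smooth, every oval meets $Z$, and $\RR C$ divides $C$. One half satisfies $\partial C^+=\partial D$, where $D=X_0\cap\{s\leqslant0\}$.
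\item If all the points of $Z$ are nodes, then $s=\pm f\bar f$, where the curves $E=\{f=0\}$ and $\overline E$ meet transversally, exactly along $Z$. Up to a global sign, the intersection index of $E$ and $\RR X$ at $z$ is the sign of $s$ near $z$.
\item A regular pair $(X',s')$ close to $(X,s)$ is critical if and only if all the real nodes of $s$ have opened.
\item All the real nodes can be opened without moving $X$, unless $Z$ consists of nodes near which $s$ has one and the same sign.
\end{enumerate}
\end{prop}

\begin{proof}
The section $s$ lifts to a real section $\sigma_2$ of $V$, so that $s=\sigma_1\wedge\sigma_2$. Thus $h^0(V)\geqslant2$, and $N=g+1$ by Proposition \ref{proposition size}.

(a) At a real point of $C$, some nontrivial real combination $\sigma$ of $\sigma_1$ and $\sigma_2$ vanishes. The point lies in $X_0$, and $\dd\sigma$ is invertible there. If another combination does not vanish, then $\dd s\neq0$. Otherwise, the point is in $Z$, and the quadratic part of $s$ is $\xi\mapsto\dd\sigma_1(\xi)\wedge\dd\sigma_2(\xi)$. It is definite, because every nontrivial real combination of $\dd\sigma_1$ and $\dd\sigma_2$ is invertible.

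(b) The sections $\sigma_1$ and $\sigma_2$ have no common zero, and their ratio is a map $u:C\to\CC P^1$. By Proposition \ref{proposition bundle}, $u^{-1}(\RR P^1)=\RR C$, so that $\RR C$ divides $C$. In a local real frame $(\sigma_2,\tau)$ with $\sigma_2\wedge\tau>0$, we have $\sigma_1=\tilde u\sigma_2-\tilde s\tau$, where $\tilde u$ extends $u$ and $\tilde s=s/(\sigma_2\wedge\tau)$. For $a\in\RR$, the Jacobian of $\sigma_1-a\sigma_2$ has the sign of $\dd\tilde s\wedge\dd\tilde u/\Omega$, and this sign is constant. Thus, $u:\RR C\to\RR P^1$ is a covering, and it orients all the ovals as $\partial D$, or all as $-\partial D$.

(c) Consider the exact sequence
$$\End V\to H^0(V)\to\operatorname{Ext}^1(L\otimes I_Z,V).$$
As $H^1(V\otimes L^{-1})=H^1(V)^*=0$, the last group injects into the sum of the local Ext groups at the points of $Z$. The image of $\sigma_2$ there is its value on $Z$, which is zero by the proof of (a). Hence, some real endomorphism maps $\sigma_1$ to $\sigma_2$. By Proposition \ref{proposition size}, $V=M\oplus c^*\overline M$ and $\sigma_1=(f,\bar f)$. Then $s$ is a real multiple of $f\bar f$. Finally, $\RR V$ is identified with $M|_{\RR X}$, and the sign of $s$ compares its complex orientation with $o$.

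(d) If all the nodes have opened, $s'$ vanishes at $g+1$ points close to those of $Z$. Their evaluations are linearly dependent and have rank $g$. The relation between them is close to $(\lambda_z)$, hence positive. Conversely, let critical pairs converge to $(X,s)$. A limit of their circuits contains a circuit of $s$, which contains all the real nodes by (a). Thus, no node has disappeared.

(e) A node $z$ opens in $s+\epsilon t$, for small $\epsilon>0$, if the sign of $t(z)$ is opposite to that of $s$ near $z$. The values of $t$ on $Z$ are only subject to $\sum\lambda_zt(z)=0$.
\end{proof}

Assume that $X$ is generic. For $v\in P$ and a real section $s$ on $X_v$, let $\A(v,s)$ be the area of $X_0\cap\{s<0\}$. By (d), the regular critical pairs $(v,s)$ form an open set, on which $\A$ is real analytic. Near a smooth curve of class $e$, we have
\begin{equation}\label{equation area}
\A(v,s)=-e\cdot v
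\end{equation}
by (b) and Proposition \ref{proposition Arnold}. This identity therefore holds on the whole connected component. It determines $e+c_*e$, and $e-c_*e=L$. Hence, \textit{all the smooth curves in a connected component of regular critical pairs have the same class}.

\subsection{Position of the ovals}

\begin{prop}\label{proposition ovals}
Assume that $X$ is generic, and that $s$ is critical with $C$ smooth. Let $X_1$ be the union of the components of $\RR X$ that meet $C$. Up to replacing $s$ by $-s$, the pair $(C,X_1\cap\{s\leqslant0\})$ is a Harnack curve.
\end{prop}

\begin{proof}
We call an oval \textit{lone} if it is the only oval on a spherical component. We call it \textit{empty} if it is not lone and bounds a disk of $\RR X\setminus\RR C$. This disk is then unique, and the \textit{type} of the oval is the sign of $s$ on it. Select one point of $Z$ on each lone or empty oval, and call the other points of $Z$ \textit{free}. By Proposition \ref{proposition critical}(b), it suffices to show that there is no free point and that all the empty ovals have the same type. We assume the contrary, and construct a path of regular critical sections from $s$ to $-s$.

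\medskip

There are at most $g-2$ lone ovals. Our assumption thus allows us to choose $t\in H$, not identically zero on $Z$, as follows:
\begin{itemize}[label=-]
\item at the selected point of an empty oval, the sign of $t$ is opposite to the type,
\item at the selected point of a lone oval, $t$ vanishes.
\end{itemize}
As $C$ is irreducible, $t$ is not identically zero on any oval. We perturb its values at the selected points of the lone ovals, compensating at another point of $Z$. This keeps the first property and makes $t$ take both signs on each lone oval.

Fix $\epsilon>0$ so small that $s+\epsilon't$ is regular and critical for $0\leqslant\epsilon'\leqslant\epsilon$, and that $s+\epsilon t$ vanishes at an interior point $p_O$ of the disk of each empty oval $O$. Set
$$s_\theta=\cos\theta\ s-\sin\theta\ t,\qquad 0\leqslant\theta\leqslant\pi.$$
This section is regular and critical for $\theta\geqslant\pi-\arctan\epsilon$. For smaller $\theta$, it does not vanish at any $p_O$.

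Suppose that there is a first $\theta_0$ at which $s_\theta$ is not regular and critical. Then $s_{\theta_0}$ is critical, so it has a solitary node. By Proposition \ref{proposition critical}(d), a disk bounded by one of the ovals shrinks to this node as $\theta$ increases to $\theta_0$. The oval does not come from an empty oval $O$, as the disk would contain $p_O$. It does not come from a lone oval either, as $s_{\theta_0}$ takes both signs on its sphere. Thus, $s_\theta$ is regular and critical for every $\theta$.

\medskip

Let $e$ be the class of $(C,D)$, where $D=X_0\cap\{s\leqslant0\}$. Formula \eqref{equation area} now holds near both $s$ and $-s$. As $\A(v,s)+\A(v,-s)=X_0\cdot v$, we get $e+c_*e=-X_0$. Hence
$$4e^2=L^2-\chi(X_0)\qquad\text{and}\qquad 2e\cdot X_0=\chi(X_0).$$
Proposition \ref{proposition Arnold} gives $e^2=\frac12L^2-e\cdot X_0$, and so $L^2=\chi(X_0)$. This is impossible, since $\chi(X_0)\leqslant2(g-2)$.
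\end{proof}

\subsection{Deformation of Harnack curves}

In this section $X$ is generic, and $e$ satisfies conditions (i) and (ii) of Definition \ref{definition obstruction}. We apply the previous results with $X_0=\Supp(e)$ and $o=o_e$. By Proposition \ref{proposition Harnack}, the equation of a Harnack curve of class $e$ is critical.

\begin{prop}\label{proposition persistence}
If one of the surfaces $X_v$ contains a Harnack curve of class $e$, then so does every $X_v$ with $e\cdot v<0$.
\end{prop}

\begin{proof}
The set of $v$ for which such a curve exists is an open subset of the convex set $P\cap\{e\cdot v<0\}$. We show that it is closed there. Let $v_n\to v$ with $e\cdot v<0$, and let $s_n$ be equations of Harnack curves of class $e$, negative inside the disks. We may assume that $s_n\to s\neq0$. Then $s$ is critical, and all its real nodes are opened in $s_n$ for large $n$. There are two cases.

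\begin{itemize}[label=$\circ$]
\item Assume that $s$ has at most $g$ real nodes. They impose independent conditions on sections, so their critical values are part of a coordinate system near $(v,s)$, together with $v$. The pairs for which all the nodes have opened form an orthant. It is connected, consists of regular critical pairs, and contains $(v_n,s_n)$. It also contains a smooth curve on $X_v$. The real part of this curve is isotopic to that of $\{s_n=0\}$, so it is a Harnack curve by Proposition \ref{proposition critical}(b). Its class is $e$ by \eqref{equation area}.

\item Assume that $s$ has $g+1$ real nodes, so that its curve is $E+\overline E$. If $s$ were nonnegative near all the nodes, all the disks would shrink and we would have $e\cdot v=0$. If it were nonpositive near all of them, every oval would bound a disk on both sides, and there would be $g+1$ spheres. Hence, both signs occur, and we can open all the nodes to get a smooth curve on $X_v$. For this curve as for $\{s_n=0\}$, one half is close to $E$ and the other to $\overline E$, and the orientation near a node decides which one is $C^+$. It is thus a Harnack curve of class $e$.\qedhere
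\end{itemize}
\end{proof}

\begin{prop}\label{proposition wall}
Let $v_0\in P$ satisfy $e\cdot v_0=0$. Then $X_{v_0}$ contains a circuit. For $v$ close to $v_0$ with $e\cdot v<0$, the surface $X_v$ contains a Harnack curve of class $e$.
\end{prop}

\begin{proof}
On $X_{v_0}$, the class $e$ is algebraic, with $e^2=-2$ and $e\cdot L=g-1>0$. It is therefore the class of an effective divisor $E=\{f=0\}$, and $E+\overline E\in|L|$. Let $B$ be the common part of $E$ and $\overline E$. We have
$$(E-B)\cdot\RR X=g+1,\qquad(E-B)\cdot(\overline E-B)=g+1-B\cdot(L-B).$$
We apply (EL) to the real and imaginary parts of local equations of $E-B$. By numerical connectedness, $B=0$. Moreover, $E\cap\overline E$ is a set $Z$ of $g+1$ transverse real points, at which $E$ meets $\RR X$ positively. The residue theorem for the section $(f,\bar f)$ gives a positive relation on $Z$. By Proposition \ref{proposition size}, $Z$ is a circuit.

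Let $(v,s)$ be close to $(v_0,f\bar f)$. Near $z\in Z$, choose real Morse coordinates such that
$$s=w_1^2+w_2^2+c_z,\qquad\Omega_v=h_z\,\dd w_1\wedge\dd w_2,\qquad h_z(0)>0.$$
Let $\Delta_z$ be the vanishing disk, that is, the image of the oriented real unit disk by multiplication by $\sqrt{-c_z}$. The circles $\partial\Delta_z$ bound the part $C^+$ of $\{s=0\}$ that is close to $E$, and $e=[C^+]-\sum_z[\Delta_z]$. This holds for complex perturbations as well, and so for both signs of $c_z$. Integrating $\Omega_v$, we get
$$e\cdot v=\pi\sum_{z\in Z}c_z\big(h_z(0)+o(1)\big).$$
For a given $v$, we can choose $s$ such that $g$ of the numbers $c_z$ vanish. If $e\cdot v<0$, the last one is negative. A further perturbation makes all the $c_z$ negative and the curve smooth. It is a Harnack curve of class $e$.
\end{proof}

\subsection{Proof of the criterion for K3 surfaces}

\begin{proof}[Proof of Theorem \ref{theorem K3}]
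Assume first that there is an obstruction $e$ as in the statement. A positive section would persist under small deformations, so we may assume that $X$ is generic. We claim that $P$ meets $e^\perp$. If $\Supp(e)$ contains a component $K$ that is not a sphere, then $e\cdot(x+tK)>0$ for large $t$. Otherwise, for $v\in P$ set
$$v_t=v+\frac t2\sum_{K_j\subset\Supp(e)}(v\cdot K_j)K_j,\qquad\varphi(v)=e\cdot v_1=e\cdot v+\frac12\sum_jn_j\,v\cdot K_j.$$
Condition (iv) says that $\varphi(x)>0$. In both cases, the claim follows from $e\cdot x\leqslant0$ and Proposition \ref{proposition family}(b).

If $e\cdot x=0$, Proposition \ref{proposition wall} gives a circuit on $X$. If $e\cdot x<0$, Propositions \ref{proposition wall} and \ref{proposition persistence} give a Harnack curve of class $e$ on $X$, and Proposition \ref{proposition Harnack} applies. In both cases, no section is positive on $\Supp(e)$.

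\medskip

Conversely, assume that no section is positive on $X_0$. Then $0$ lies in the convex hull of the image of $X_0$ in $H^*\simeq\RR^{g+1}$. The Fenchel--Bunt theorem \cite{HR} states that if a compact subset of $\RR^n$ has at most $n$ components, every point of its convex hull is a convex combination of $n$ of its points. Thus, there is a circuit with at most $g+1$ points, and a section $s\neq0$ vanishes on it.

If $s$ is in the exceptional case of Proposition \ref{proposition critical}(e), we use (c). Up to exchanging $E$ and $\overline E$, all the indices are positive. Since $E\cdot\overline E=g+1$, we have $E^2=-2$. The class of $E$ is then an obstruction with period zero, and its sign is $\pm o$ on its support.

Otherwise, we can assume that $s$ is regular and critical. This is an open condition, so we can also assume that $X$ is generic, with the same class $x$, and that $C$ is smooth. Proposition \ref{proposition ovals} gives a Harnack curve. By Propositions \ref{proposition Arnold} and \ref{proposition Harnack}, its class $e$ satisfies (i), (ii) and (iii), with $\Supp(e)\subset X_0$ and $o=\pm o_e$ on $\Supp(e)$.

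It remains to check (iv). Assume that $\Supp(e)$ is a union of spheres. For every $w\in P$ we have
$$-e\cdot w<\sum_{K_j\subset\Supp(e)}w\cdot K_j.$$
Indeed, if the left-hand side is positive, it is the area of the disks of a Harnack curve by Proposition \ref{proposition persistence}. Taking $w=v_t$ and letting $t$ go to $1$, we get $\varphi\geqslant0$ on the open cone $P$. Thus $\varphi(x)>0$, unless the linear form $\varphi$ is zero. In that case $e+c_*e=-\sum n_jK_j$. As $(e+c_*e)^2=4e^2-L^2=-2g-6$, we get $\sum n_j^2=g+3$, while $\sum n_j=g+1$. Then one $n_j$ equals $2$ and $g-1$ others equal $1$. This requires $g$ spheres, and contradicts \eqref{hypothesis}.
\end{proof}

\subsection{Proof of the criterion for abelian surfaces}\label{section proof abelian}

We write $Q[m]=m^TQm$. The identity in the next proof is a form of a classical one for the Zak transform of a Gaussian, see \cite{Jan}.

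\begin{prop}\label{proposition Gaussian}
If $\det Q<\pi^2$, then for every $p\in\RR^2$,
$$G_Q(p)=\sum_{m\in\ZZ^2}(-1)^{m_1m_2}\exp\left(-\tfrac12Q[m-p]\right)>0.$$
\end{prop}

\begin{proof}
Assume first that $\det Q=\pi^2$, and write $Q[m]=am_1^2+\frac{\pi^2}{a}(m_2+\beta m_1)^2$. We apply the Poisson formula in $m_2$, with dual variable $r$. In the variables $r$ and $m_1-r$, the double sum splits into two conjugate factors:
$$G_Q(p)=\sqrt{\frac{2a}{\pi}}\ \Big|\sum_{r\in\ZZ}\exp\Big(-a\big(r-\tfrac{p_1}{2}\big)^2-i\pi(p_2+\beta p_1)r+i\pi\beta r^2\Big)\Big|^2.$$
Thus, $G_Q$ is nonnegative and not identically zero. For $0<\tau<1$, the function $G_{\tau Q}$ is the convolution of $G_Q$ with a positive Gaussian, so it is positive.
\end{proof}

\begin{proof}[Proof of Theorem \ref{theorem abelian}]
If $\varepsilon$ is even, we can change the trivialization so that $\varepsilon=1$. Then $\sum_\gamma\alpha_\gamma^{-1}z^{-k(\gamma)}$ is a section, and all its terms are positive on $(\RR^*)^2$.

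If $\varepsilon$ is odd, we can assume that $\varepsilon=(-1)^{u_1u_2}$ on the quadrant of $((-1)^{u_1},(-1)^{u_2})$. The compatibility condition then gives $k(\gamma)\equiv(u_2,u_1)$ modulo $2$ for $\g$ in this quadrant. Assume that $\Area(\RR A)<4\pi^2d$, that is, $\det Q<\pi^2$. For $p\in\RR^2$, set
$$f(z)=\sum_{m\in\ZZ^2}(-1)^{m_1m_2}\exp\left(-\tfrac12Q[m-p]\right)z^m.$$
Completing the square and shifting $m$ by $(u_2,u_1)$, Proposition \ref{proposition Gaussian} shows that $f$ has sign $\varepsilon$. Shifting $m$ by $k(\gamma)$, we get $f(\gamma z)=\alpha'_\gamma z^{k(\gamma)}f(z)$ for some $\alpha'_\gamma\in\RR^*$. The homomorphism $\gamma\mapsto\alpha'_\gamma/\alpha_\gamma$ is positive, as both factors are compatible with $\varepsilon$. It depends on $p$ through the factor $\exp\langle p,\Log\gamma\rangle$, so it is trivial for a suitable $p$. Then $f$ is a positive section of $L$.

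\medskip

Conversely, let $f$ be a real section with odd sign. A real function without zeros on a torus $\Log^{-1}(q)$ is of the form $\pm z^m\exp(h)$ there, with $h$ real at the four real points. Its sign at these points is even. Hence, any compact subset of $\RR^2$ is contained in the amoeba $\Log\{f_n=0\}$ of a sufficiently long truncation $f_n$ of the Laurent series of $f$.

Let $R_f(q)$ be the mean of $\log|f|$ over $\Log^{-1}(q)$. This is a convex function. By a theorem of M.~Passare and H.~Rullg\aa rd \cite{PR}, the Monge--Amp\`ere measure of $R_{f_n}$ is at least $\pi^{-2}$ times the Lebesgue measure on the amoeba of $f_n$. Since $R_{f_n}\to R_f$ locally uniformly, the same bound holds for $R_f$ on the whole of $\RR^2$. Moreover, translating $q$ by $\Log\gamma$ adds $k(\gamma)$ to the gradient of $R_f$. The mass of a fundamental domain is thus $d$, and we get
$$\frac{\Area(\RR A)}{4\pi^2}\leqslant d.$$
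Finally, a positive section persists when $\Log\Gamma$ is slightly dilated, so the inequality is strict.
\end{proof}

\section{Examples}

\begin{expl}\label{example quartic}
Assume that $\RR X$ is the union of a surface $K$ of genus $10$ and a sphere $S$. Then $\Lambda=\Lambda_+\oplus\Lambda_-$, and $\Lambda_+$ is the even unimodular lattice of signature $(1,1)$, see \cite{Nik}. It has a basis $(S,F)$ with
$$S^2=-2,\qquad S\cdot F=1,\qquad F^2=0,\qquad K=3S+6F.$$
Let $L_0$ be a real ample class with $L_0^2=2h$, and take $L=2L_0$. Then $g=4h+1$, and \eqref{hypothesis} holds. The classes with $e-c_*e=L$ are the $e=L_0+aS+a'F$. The two numerical equations of Definition \ref{definition obstruction} become
$$h+a(a'-a)=-1,\qquad 2a'-a=2h+1.$$
Eliminating $h$ gives $(a+1)(2a'-2a+1)=0$. The only solution is
$$e=L_0-S+hF,\qquad e\cdot S=h+2,\qquad e\cdot K=3h.$$
Up to a global change, $L$ has two signs: that of the squares of sections of $L_0$, and the one that differs from it on $S$. On a generic surface, the first is realized by a sum of squares, and $e$ is an obstruction on some generic deformation of $X$. Thus, $o_e$ is the second sign. Computing $\int_e\Omega$, we find that a section of $2L_0$ positive on $K$ and negative on $S$ exists if and only if
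$$\Area(K)>\left(3+\frac{12}{L_0^2}\right)\Area(S).$$
For a quartic surface and $L_0=\O(n)$, this is the inequality of the introduction. In particular, a quadric separates the two components exactly when $\Area(K)>6\Area(S)$. As $n$ goes to infinity, we recover the inequality $\Area(K)>3\Area(S)$, which follows from the signature of $\Lambda_+$ as in \cite{IM}.
\end{expl}

\begin{expl}
Theorem \ref{theorem K3} applies to every smooth quartic surface with connected real locus. This real locus is compact in some affine chart if and only if $\O(1)$ is orientable on it and there is no obstruction. Assume that it has genus $10$. Then $\Lambda_+$ has rank one and is positive definite, while an obstruction has $(e+c_*e)^2<0$. In this case orientability is the only condition, and the same holds for every ample $L$.
\end{expl}

\begin{expl}
Let $\varepsilon$ be an odd sign on an ample bundle $L$ over a real abelian surface, with $L^2=2d$. For odd $n$, the induced sign on $L^n$ is odd. It is realized exactly when
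$$n>\frac{1}{2\pi}\sqrt{\frac{\Area(\RR A)}{d}}.$$
The right-hand side is unbounded within a single deformation class.
\end{expl}

\end{document}
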